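\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Gr}{\mathcal{G}^{(r)}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Pres}{P_{\mathrm{res}}}
\newcommand{\tpl}[1]{\mathbf{#1}}

\title{Finding tight Hamilton cycles in random hypergraphs more simply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, Koch, Parczyk and Person proved that, for every $r\ge3$, a deterministic algorithm with runtime $O(n^r)$ a.a.s.\ finds a tight Hamilton cycle in the random $r$-uniform hypergraph with edge probability $p\ge C\log^3n/n$. We give a short self-contained proof of this theorem, with $C=1$.

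Our algorithm finds all its connecting paths by plain breadth-first search and keeps no record of which edges it has exposed. The searches are analysed with Janson's inequality, through a calculation on an ordinary graph path, and the dependence between them is handled by Jensen's inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

It is $\mathrm{NP}$-complete to decide whether a graph has a Hamilton cycle~\cite{Karp}, but on random inputs the problem is easy. The binomial random graph becomes Hamiltonian at edge probability $\Theta(\log n/n)$~\cite{Posa}. From this order of magnitude on, a Hamilton cycle can be found in polynomial time, either by a randomised algorithm of Angluin and Valiant~\cite{AV} or by a deterministic one of Bollob\'as, Fenner and Frieze~\cite{BFF}.

For hypergraphs there is still a gap between existence and construction. A \emph{tight Hamilton cycle} in an $r$-uniform hypergraph is a cyclic ordering of all the vertices in which any $r$ consecutive vertices form an edge. We write $\Gr(n,p)$ for the random hypergraph on $[n]=\{1,\dots,n\}$ in which the $r$-sets are edges independently with probability $p$. Dudek and Frieze~\cite{DF} showed that the threshold for a tight Hamilton cycle has order $1/n$ for all $r\ge3$, and that $e/n$ is a sharp threshold for $r\ge4$. Narayanan and Schacht~\cite{NaSch} extended the latter statement to $r=3$. Both proofs are second moment arguments, and neither produces the cycle.

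\subsection{Main result}
Dudek and Frieze asked for an efficient algorithm. The best answer we know of is the following theorem of Allen, Koch, Parczyk and Person~\cite{AKPP}, who state it for $p\ge C\log^3n/n$ with a constant $C=C(r)$. Our purpose is to give a simpler proof.

\begin{theorem}\label{thm:main}
Let $r\ge3$. There is a deterministic algorithm with runtime $O(n^r)$ such that, whenever $p\ge\log^3n/n$, its output on $\Gr(n,p)$ is asymptotically almost surely (a.a.s.) a tight Hamilton cycle.
\end{theorem}

Two randomised algorithms preceded~\cite{AKPP}. That of Allen, B\"ottcher, Kohayakawa and Person~\cite{ABKP} takes polynomial time and needs $p\ge n^{-1+\varepsilon}$. That of Nenadov and \v{S}kori\'c~\cite{NeSk} takes quasipolynomial time and needs $p\ge C\log^8n/n$.

In all three papers the main task is to join many prescribed pairs of $(r-1)$-tuples by short disjoint paths. In~\cite{AKPP} this is done by growing fans of paths from both ends. The fans must avoid a hypergraph of exposed tuples and a hypergraph of dangerous tuples, and five invariants are maintained while they grow. Janson's inequality then joins the two fans. We need no fans, auxiliary hypergraphs or invariants, because of the following two observations.
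\begin{itemize}
\item The edges of a connecting path correspond to the edges of $r-1$ disjoint graph paths. The sum in Janson's inequality therefore factorises, and one short calculation covers both the tight paths and the `spike paths' of~\cite{AKPP}.
\item Different searches may inspect the same edges. We compare the pair that is about to be joined with many imaginary copies of it. Failure for all the copies is so unlikely that we can afford a union bound over all possible sets of used vertices.
\end{itemize}
We also replace the analysis of the greedy covering stage, which has several phases in~\cite{AKPP}, by a single expectation.

The rest of the strategy is not new. It is the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} in the reservoir form of~\cite{ABKP,AKPP}; see also K\"uhn and Osthus~\cite{KO} and Montgomery~\cite{Mont}. The idea of interleaving two vertex classes in the greedy stage comes from~\cite{AKPP}. Our absorber is a variant of the one in~\cite{AKPP}. It is essentially the digraph absorber of Ferber, Nenadov, Noever, Peter and \v{S}kori\'c~\cite{FNNPS} with tuples in place of vertices, and we follow~\cite{FNNPS} in allowing connections with an arbitrary orientation pattern. Nenadov and \v{S}kori\'c~\cite{NeSk} already used Janson's inequality and a union bound to join one pair out of many, and then joined all pairs in logarithmically many rounds. The imaginary copies, which let us do this in one pass, are borrowed from the multi-instance reduction for algorithms with advice; see Chung, Guo, Liu and Qian~\cite{CGLQ}, who base it on work of Aaronson~\cite{Aar}.

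\smallskip
\paragraph{\bf Organisation.}
Section~\ref{sec:outline} fixes notation and outlines the algorithm. Section~\ref{sec:proof} states the Reservoir Lemma and the Connecting Lemma and deduces Theorem~\ref{thm:main}. The Connecting Lemma is proved in Section~\ref{sec:connect} and the Reservoir Lemma in Section~\ref{sec:reservoir}.

\section{An informal algorithm overview}\label{sec:outline}

\subsection{Notation and inequalities}\label{sec:notation}
Throughout, $r\ge3$ is fixed, $q:=r-1$, and $G$ has distribution $\Gr(n,p)$. Logarithms are natural, implicit constants depend only on $r$, and $n$ is large. All arbitrary choices are made by a fixed rule.

A \emph{tuple} is a sequence $\tpl{x}=(x_1,\dots,x_q)$ of $q$ distinct vertices. A \emph{tight path} is a sequence of at least $q$ distinct vertices in which any $r$ consecutive ones form an edge. It goes from its \emph{start tuple}, formed by the first $q$ vertices, to its \emph{end tuple}, formed by the last $q$. Its other vertices are \emph{interior}. For disjoint tuples we write $\tpl{x}\to\tpl{y}$, or $\tpl{y}\leftarrow\tpl{x}$, if the concatenation $\tpl{x}\tpl{y}$ is a tight path.

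We work on a random access machine and store $G$ as an adjacency table, which takes time $O(n^r)$ to set up. An $r$-set is \emph{exposed} once the algorithm has looked it up, and \emph{fresh} until then. Conditionally on all answers so far, the fresh $r$-sets are edges independently with probability $p$.

To \emph{extend} a tight path \emph{into} a set $X$, we expose all $r$-sets consisting of its end tuple and a vertex of $X$ not on the path, and append a vertex that gives an edge. This takes time $O(n)$. If there are $k$ such $r$-sets and all are fresh, the attempt fails with probability at most $e^{-pk}$. Each of these $r$-sets contains the first vertex of the current end tuple, and that vertex leaves the end tuple when the path grows. Hence attempts made from different end tuples of a growing path never expose the same $r$-set.

Besides the inequalities of Markov, Chebyshev and Jensen, we use only Janson's inequality~\cite[Theorem~2.18]{JLR}. Let $E_1,\dots,E_N$ be non-empty families of $r$-sets, and put
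\[
\mu=\sum_i p^{|E_i|}\qquad\text{and}\qquad\overline\Delta=\sum_{(i,j)\colon E_i\cap E_j\ne\emptyset}p^{|E_i\cup E_j|},
\]
where the second sum is over ordered pairs and includes $i=j$. Then
\begin{equation}\label{eq:Janson}
\PP\big[\text{no $E_i$ is contained in $E(G)$}\big]\le\exp\big(-\mu^2/\,\overline\Delta\big).
\end{equation}

\subsection{Overview of the algorithm}
In one half of the vertex set we build a tight path $\Pres$ together with a \emph{reservoir} $R$, any part of which can be taken out of $\Pres$ without changing its ends. From the end of $\Pres$ we greedily grow a second path through all remaining vertices, borrowing a vertex of $R$ whenever we are stuck. We return to the start of $\Pres$ through unused vertices of $R$. Finally we take all borrowed vertices out of $\Pres$.

The size $s$ of the reservoir will satisfy
\begin{equation}\label{eq:s}
ps/\log n\to\infty\qquad\text{and}\qquad ps=o(\log n\log\log n).
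\end{equation}
The first condition provides enough vertices to borrow. The second leaves room for $\Pres$, which needs $O\big((\log n/\log\log n)^2\big)$ vertices for each vertex of $R$. Note that for $\log^3n/n\le p\le 1$ these conditions imply $s\to\infty$ and $s=o(n)$.

\section{Two key lemmas and the proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Two key lemmas}
Let $S:=\{1,\dots,\lfloor n/2\rfloor\}$.

\begin{lemma}[Reservoir Lemma]\label{lem:res}
Suppose that $p\ge\log^3n/n$ and that the integer $s$ satisfies~\eqref{eq:s}. Given $G$ and $s$, a deterministic algorithm a.a.s.\ finds, in time $O(n^r)$, a tight path $\Pres$ in $S$ and a set $R$ of $s$ interior vertices of $\Pres$ such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{res:absorb} For every $R'\subseteq R$ one can compute in time $O(n)$ a tight path with vertex set $V(\Pres)\setminus R'$ and with the same start and end tuples as $\Pres$.
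\item\label{res:fresh} Every exposed $r$-set lies in $S$. Every exposed $r$-set that meets $R$ also contains an interior vertex of $\Pres$ that is not in $R$.
\end{enumerate}
\end{lemma}

In our connecting paths each position has its own set of admissible vertices. A search therefore cannot repeat a vertex and does not need to remember where it has been.

\begin{definition}[Grids and chains]
Let $t\ge2$. A \emph{$(t,m)$-grid} $\cW$ is a family of disjoint vertex sets $W_{i,j}$ of size $m$, called \emph{cells}, where $i\in[t-1]$ and $j\in[q]$. \emph{Terminal pairs} for $\cW$ are ordered pairs of tuples, all these tuples being disjoint from each other and from the cells.

Given a \emph{pattern} $\sigma\in\{\to,\leftarrow\}^t$, a \emph{$\sigma$-chain through $\cW$} is a sequence of disjoint tuples $\tpl{z}_i=(z_{i,1},\dots,z_{i,q})$, $0\le i\le t$, such that $\tpl{z}_{i-1}\mathrel{\sigma_i}\tpl{z}_i$ for all $i\in[t]$, and $z_{i,j}\in W_{i,j}$ for all $i\in[t-1]$ and $j\in[q]$. It \emph{joins} the pair $(\tpl{z}_0,\tpl{z}_t)$.
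\end{definition}

If all arrows point forward, then $\tpl{z}_0\tpl{z}_1\cdots\tpl{z}_t$ is a tight path, since any $r$ consecutive vertices lie in two consecutive tuples.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
There is $c=c(r)>0$ with the following property. Fix a $(t,m)$-grid $\cW$, a pattern $\sigma$ of length $t$, and $k\ge1$ terminal pairs. If
\[
pm\ge2,\qquad (pm)^{t-1}\ge m\qquad\text{and}\qquad kt\le m,
\]
then the probability that no terminal pair is joined by a $\sigma$-chain through $\cW$ is at most $e^{-ckpm}$.

For a given pair, a deterministic algorithm finds such a chain in time $O(tm^r)$ whenever one exists. It exposes only $r$-sets that meet the grid and lie in the union of the grid and the pair.
\end{lemma}

\subsection{The algorithm in detail}
For now we treat $s$ as part of the input. If Step~1 or Step~3 does not succeed, the algorithm halts with failure.

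\subsubsection*{Step 1}
Apply Lemma~\ref{lem:res}, and let $\Pres$ go from $\tpl{u}$ to $\tpl{v}$. Put $L:=[n]\setminus S$ and $U:=S\setminus V(\Pres)$, so that $|U|\le|L|$.

\subsubsection*{Step 2}
Start a new tight path $P:=\tpl{v}$ and perform $|L|+|U|$ rounds. Each round has a \emph{target}. The targets of the first $2|U|$ rounds are $L,U,L,U,\dots,L,U$, and all later rounds have target $L$. In a round, try to extend $P$ into the target. If this succeeds, the round is over. If not, extend $P$ into $R$ and try the target again. Halt with failure if an extension into $R$ fails, or as soon as $P$ contains more than $s/2$ vertices of $R$.

\subsubsection*{Step 3}
Now $P$ covers $L\cup U$. Let $\tpl{w}$ be its end tuple. Put $t_0:=\lceil\log s\rceil+1$ and $m_0:=\lfloor s/(2rt_0)\rfloor$, and choose a $(t_0,m_0)$-grid among the at least $s/2$ vertices of $R\setminus V(P)$. Use Lemma~\ref{lem:connect}, with $k=1$ and all arrows forward, to find a tight path from $\tpl{w}$ to $\tpl{u}$ through this grid.

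\subsubsection*{Step 4}
Steps~2 and~3 give a tight path from $\tpl{v}$ to $\tpl{u}$ whose interior is $L\cup U\cup R'$ for some $R'\subseteq R$. Lemma~\ref{lem:res}\,\ref{res:absorb} gives a tight path from $\tpl{u}$ to $\tpl{v}$ on $V(\Pres)\setminus R'$. Their union is a tight Hamilton cycle, which we output.

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $s$ satisfying~\eqref{eq:s}. Step~1 a.a.s.\ succeeds, and we condition on its course. By Lemma~\ref{lem:res}\,\ref{res:fresh},
\begin{equation}\label{eq:fresh}
\text{every $r$-subset of $\tpl{u}\cup\tpl{v}\cup U\cup L\cup R$ that meets $L\cup R$ is fresh after Step~1.}
\end{equation}

\subsubsection*{Covering $L$ and $U$}
During a round with target $U$, every attempt is made while the last vertex of $P$ lies in $L\cup R$. So every $r$-set looked up in Step~2 meets $L\cup R$. None is looked up twice, because attempts from the same end tuple go into disjoint sets. By~\eqref{eq:fresh}, all attempts therefore use fresh $r$-sets.

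There are at most $n$ attempts to extend into $R$, and each has at least $s/2$ vertices available. The probability that one of them fails is at most $ne^{-ps/2}=o(1)$.

Consider a round in which the target has $k$ uncovered vertices. The probability that the first $j$ attempts at the target all fail is at most $e^{-pkj}$. The expected number of vertices of $R$ used in this round is therefore at most
\[
\sum_{j\ge1}e^{-pkj}=\frac1{e^{pk}-1}\le\frac1{pk}.
\]
Each value of $k$ occurs at most once for each target. So the expected number of vertices of $R$ used in Step~2 is at most $2(1+\log n)/p=o(s)$. By Markov's inequality, Step~2 a.a.s.\ succeeds.

\subsubsection*{Closing the cycle}
The $r$-sets relevant to Step~3 meet $R$ and lie in $\tpl{w}\cup\tpl{u}\cup(R\setminus V(P))$. They were not exposed in Step~1, by~\eqref{eq:fresh}. They were not exposed in Step~2 either, since every $r$-set exposed there contains a vertex of $V(P)\setminus\tpl{w}$. As $s\to\infty$, we have $t_0\le m_0$. Moreover $pm_0=\Omega(ps/\log n)\to\infty$, and so $(pm_0)^{t_0-1}\ge s\ge m_0$. By Lemma~\ref{lem:connect}, Step~3 fails with probability at most $e^{-cpm_0}=o(1)$.

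\subsubsection*{Runtime and choice of $s$}
Step~1 a.a.s.\ takes time $O(n^r)$. We halt with failure if it exceeds this bound, so that the bound holds for every input. Steps~2,~3 and~4 take time $O(n^2)$, $O(t_0m_0^r)=O(n^r)$ and $O(n)$, respectively.

If $p$ is known, we take $s=\lceil s_0\rceil$, where $s_0:=p^{-1}\log n\sqrt{\log\log n}$. If not, we compute $\hat p:=|E(G)|/\binom nr$ in time $O(n^r)$, halt if $\hat p=0$, and take for $s$ the least power of two that is at least $\hat p^{-1}\log n\sqrt{\log\log n}$. By Chebyshev's inequality, a.a.s.\ $p/2\le\hat p\le2p$, and then $s$ is one of the three powers of two in $[s_0/2,4s_0)$. These three values do not depend on $G$ and satisfy~\eqref{eq:s}, so a.a.s.\ $G$ is such that the algorithm succeeds with each of them.
\qed

\section{Proof of the Connecting Lemma}\label{sec:connect}

\subsection{Idea}
The relation $\tpl{x}\to\tpl{y}$ requires the $q$ edges
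\begin{equation}\label{eq:edges}
\{x_j,\dots,x_q,y_1,\dots,y_j\},\qquad j\in[q].
\end{equation}
In the $j$th of these, $j$ is the only index that occurs twice. Thus a chain requires $qt$ edges, and for each $(i,j)\in[t]\times[q]$ exactly one of them contains both $z_{i-1,j}$ and $z_{i,j}$. We say that this edge has \emph{type} $(i,j)$. Whatever the pattern, the edges of a chain correspond in this way to the edges of the $q$ disjoint graph paths $z_{0,j},z_{1,j},\dots,z_{t,j}$. We estimate the overlap of two chains on each of these paths separately.

\subsection{Proof}\label{sec:connectproof}
Put $d:=pm$.

\subsubsection*{A calculation on a path}
Let $T$ be the graph path with vertices $0,1,\dots,t$. For $F\subseteq E(T)$, let $v(F)$ be the number of vertices in $[t-1]$ covered by $F$, and give $F$ the weight
\[
w(F):=p^{-|F|}m^{-v(F)}.
\]
Let $\Sigma$ be the total weight of all $F$, and let $\Sigma_0$ be the total weight of those that cover neither $0$ nor $t$. Both sums include $w(\emptyset)=1$.

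A subpath of $T$ with $\ell\ge1$ edges has weight $d^{-\ell}/m$, $d^{-\ell}$ or $md^{-\ell}$, according to whether it contains none, one or both of the vertices $0$ and $t$. Since $\sum_{\ell\ge1}d^{-\ell}\le2/d$, the total weights of these three kinds of subpaths are at most
\[
\frac{2t}{md}\le\frac2{kd},\qquad\frac4d\qquad\text{and}\qquad md^{-t}\le\frac1d,
\]
respectively. The weight of $F$ is the product of the weights of its components. Hence $\Sigma\le\prod_I(1+w(I))$, where $I$ runs over these subpaths, and the same holds for $\Sigma_0$ with only subpaths of the first kind. It follows that
\begin{equation}\label{eq:Sigma}
\Sigma\le e^{7/d}\qquad\text{and}\qquad\Sigma_0\le e^{2/(kd)}.
\end{equation}

\subsubsection*{Existence of a chain}
A \emph{candidate} consists of a terminal pair and one vertex from each cell. It is a $\sigma$-chain if the $qt$ edges that it requires are present. Each pair has $M:=m^{q(t-1)}$ candidates, so in~\eqref{eq:Janson} we have $\mu=kMp^{qt}$. A vertex has the same position $(i,j)$ in all candidates that contain it. So an $r$-set required by two candidates has the same type in both, and if this type is $(i,j)$, then the two candidates agree in positions $(i-1,j)$ and $(i,j)$.

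Fix a candidate $Z$. For any candidate $Z'$ and any $j\in[q]$, let $F_j$ be the set of edges $\{i-1,i\}$ of $T$ for which $Z$ and $Z'$ require the same $r$-set of type $(i,j)$. Together, $Z$ and $Z'$ require $2qt-\sum_j|F_j|$ edges. Given $F_1,\dots,F_q$ and the terminal pair of $Z'$, there are at most $M\prod_jm^{-v(F_j)}$ choices for $Z'$. These contribute at most $Mp^{2qt}\prod_jw(F_j)$ to $\overline\Delta$, and they contribute nothing if all $F_j$ are empty. If $Z$ and $Z'$ have different terminal pairs, then no $F_j$ covers $0$ or $t$. Summing over everything, including the $kM$ choices of $Z$, we obtain
\[
\overline\Delta\le kM\cdot Mp^{2qt}\Big((\Sigma^q-1)+(k-1)(\Sigma_0^q-1)\Big).
\]
By~\eqref{eq:Sigma}, the inequality $e^x-1\le xe^x$ and $d\ge2$, this gives
\[
\frac{\overline\Delta}{\mu^2}\le\frac{e^{7q/d}-1}{k}+\big(e^{2q/(kd)}-1\big)\le\frac{9qe^{4q}}{kd}.
\]
Now~\eqref{eq:Janson} yields the first assertion of the lemma, with $c=1/(9qe^{4q})$.

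\subsubsection*{Finding a chain}
We can pass from $\tpl{x}$ to $\tpl{y}$ by exchanging $x_1$ for $y_1$, then $x_2$ for $y_2$, and so on. This gives a sequence of $q$-sets, and the sets in~\eqref{eq:edges} are the unions of two consecutive terms. For a backward arrow we make the exchanges in the opposite order.

Regard the $2q$ vertices of the given pair as further cells of size one. A candidate for this pair is then the same thing as a sequence $f_0,\dots,f_{qt}$ of $q$-sets in which consecutive terms have a union of size $r$, and $f_\ell$ has one vertex in each of $q$ cells determined by $\ell$ and $\sigma$. Let $D$ be the digraph whose $\ell$th layer consists of all transversals of these $q$ cells, with an arc from $f$ in one layer to $f'$ in the next whenever $f\cup f'\in E(G)$. The chains that we want are exactly the directed paths from the first layer of $D$ to the last.

Two consecutive layers involve $r$ cells altogether, at least one of which belongs to the grid. So we can build $D$ in time $O(tm^r)$, exposing only $r$-sets of the permitted kind. Breadth-first search then finds a chain, if there is one, in time linear in the number of nodes and arcs of $D$.
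\qed

\subsection{A version for many pairs}
For the rest of the paper we put
\begin{equation}\label{eq:par}
m:=\Big\lceil\frac n{\log n}\Big\rceil,\qquad h:=\Big\lceil\frac{\log n}{\log\log n}\Big\rceil\qquad\text{and}\qquad t:=4h+1.
\end{equation}

\begin{lemma}\label{lem:many}
Let $p\ge\log^3n/n$. Fix a $(t,2m)$-grid $\cW$, a pattern $\sigma$ of length $t$, and $N=o(p^{-1}\log^2n)$ terminal pairs. A deterministic algorithm a.a.s.\ joins all these pairs by vertex-disjoint $\sigma$-chains through $\cW$ in time $O(n^r)$. It exposes only $r$-sets that meet the grid and lie in the union of the grid and one pair.
\end{lemma}

\begin{proof}
Take the pairs in order. Join each by the breadth-first search of Section~\ref{sec:connectproof}, ignoring all nodes of $D$ that meet an earlier chain. Since $N\le m$, every cell always has at least $m$ unused vertices.

\smallskip\noindent\emph{Probability.}
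Fix $\nu\in[N]$, and let $H$ be the subhypergraph of $G$ induced by the grid and the first $\nu-1$ pairs. It determines the outcome of the first $\nu-1$ searches. Let $\varphi(H)$ be the conditional probability, given $H$, that the $\nu$th search is the first to fail.

For the analysis only, we add $k:=\lfloor m/t\rfloor$ terminal pairs on $2qk$ new vertices, and make each $r$-set containing a new vertex an edge independently with probability $p$. Let $\cB$ be the event that the first $\nu-1$ searches succeed and that no new pair is joined by a $\sigma$-chain through the part of $\cW$ which they leave unused. Given $H$, whether a pair is joined in this way depends only on the $r$-sets that meet the pair and lie in its union with the grid. For the $\nu$th pair and the $k$ new pairs, these families of $r$-sets are disjoint from each other and from the $r$-sets that determine $H$. So, given $H$, the new pairs behave as independent copies of the $\nu$th pair, and
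\[
\PP[\cB\mid H]=\varphi(H)^k.
\]

On the other hand, if $\cB$ occurs, then we can choose $m$ vertices from each cell so that no new pair is joined through the resulting $(t,m)$-grid. There are at most $2^{2mqt}$ such choices. Lemma~\ref{lem:connect} applies to each fixed choice, without any conditioning, because $pm\ge\log^2n$, $(pm)^{t-1}\ge n$ and $kt\le m$. By Jensen's inequality and the union bound,
\[
\big(\EE\,\varphi(H)\big)^k\le\EE\big[\varphi(H)^k\big]=\PP[\cB]\le2^{2mqt}e^{-ckpm}.
\]
Taking $k$th roots, and using $k\ge m/(2t)$ and $t=o(\log n)$, we get
\[
\EE\,\varphi(H)\le2^{4qt^2}e^{-c\log^2n}=o(1/n).
\]
Summing over $\nu$ shows that a.a.s.\ all searches succeed.

\smallskip\noindent\emph{Runtime.}
The part of $D$ formed by the layers $q,\dots,q(t-1)$ is the same for all pairs. We build its adjacency lists once, in time $O(tm^r)$. It has $O(tm^{r-1})$ nodes and, in expectation, $O(ptm^r)$ arcs. Each of the other $2q$ pairs of consecutive layers involves a cell of size one, so the rest of $D$ is built in time $O(m^{r-1})$ for each terminal pair. As $pm\ge1$, the expected total time is
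\[
O(tm^r+Nptm^r)=O(tm^r\log^2n)=o(n^r),
\]
where the last step uses $r\ge3$ and $t=o(\log n)$. Markov's inequality completes the proof.
\end{proof}

\section{Proof of the Reservoir Lemma}\label{sec:reservoir}

\subsection{Idea}
Each $a\in R$ receives an \emph{absorber}, built from tight paths $P_1,\dots,P_{2h}$ that can be traversed in two orders. The natural order passes through $a$. The other order visits the even-numbered paths and then the odd-numbered ones, and it misses $a$ (see Figure~\ref{fig:absorber}). All junctions needed for the two orders, except the one through $a$, form a single chain with alternating arrows. One application of Lemma~\ref{lem:many} provides these chains. A second provides the paths $P_i$ and links the absorbers together.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,thick,piece/.style={draw,rounded corners,minimum width=11mm,minimum height=6mm}]
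\node[piece] (p0) at (0,0) {$\tpl{x}_0$};
\node (a) at (1.4,0) {$a$};
\foreach \i in {1,...,4} {\node[piece] (p\i) at (0.8+2*\i,0) {$P_{\i}$};}
\node[piece] (p5) at (10.8,0) {$\tpl{y}_5$};
\foreach \f/\g in {p0/a,a/p1,p1/p2,p2/p3,p3/p4,p4/p5} {\draw[->] (\f)--(\g);}
\foreach \f/\g in {p0/p2,p2/p4,p1/p3,p3/p5} {\draw[->,dashed] (\f.north east) to[bend left=40] (\g.north west);}
\draw[->,dashed] (p4.south east) to[bend left=20] (p1.south west);
\end{tikzpicture}
\caption{An absorber with $h=2$. The solid route uses $a$ and the dashed route avoids it.}
\label{fig:absorber}
\end{figure}

\subsection{Proof}
Let $m$, $h$ and $t$ be as in~\eqref{eq:par}. A $(t,2m)$-grid has $o(n)$ vertices. So we can choose in $S$ a set $A$ of $\lceil n/4\rceil$ vertices, two $(t,2m)$-grids $\cW_1$ and $\cW_2$, and two tuples $\tpl{u}$ and $\tpl{v}$, all disjoint. By~\eqref{eq:s} we have $st=o(p^{-1}\log^2n)$, so Lemma~\ref{lem:many} can handle up to $st$ pairs.

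\subsubsection*{The reservoir}
Start from any tuple in $A$ and extend it repeatedly into $A$, until it is a tight path $Q$ with $(2q+1)s=o(n)$ vertices. This takes time $O(n^2)$ and fails with probability at most $ne^{-pn/5}=o(1)$. Cut $Q$ into $s$ segments of $2q+1$ vertices each, and let $R$ be the set of their middle vertices. We write the segment around $a\in R$ as $\tpl{x}_0\,a\,\tpl{y}_1$, suppressing the dependence of the tuples on $a$.

\subsubsection*{The junctions}
All $r$-sets that meet $\cW_1$ are fresh. Apply Lemma~\ref{lem:many} to $\cW_1$ and the $s$ pairs $(\tpl{x}_0,\tpl{y}_1)$, with the alternating pattern that begins and ends with a forward arrow. For each $a\in R$ we obtain a chain of $4h+2$ tuples, which we name as follows:
\[
\tpl{x}_0\to\tpl{y}_2\leftarrow\tpl{x}_1\to\tpl{y}_3\leftarrow\tpl{x}_2\to\cdots\to\tpl{y}_{2h+1}\leftarrow\tpl{x}_{2h}\to\tpl{y}_1.
\]
In other words,
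\begin{equation}\label{eq:junctions}
\tpl{x}_i\to\tpl{y}_{i+1}\quad(1\le i\le2h),\qquad
\tpl{x}_i\to\tpl{y}_{i+2}\quad(0\le i\le2h-1),\qquad
\tpl{x}_{2h}\to\tpl{y}_1.
\end{equation}

\subsubsection*{The paths}
All $r$-sets that meet $\cW_2$ are still fresh. Order $R$ arbitrarily, and apply Lemma~\ref{lem:many} to $\cW_2$, with all arrows forward, to find the following disjoint tight paths:
\begin{itemize}
\item for each $a\in R$ and $i\in[2h]$, a path $P_i$ from $\tpl{y}_i$ to $\tpl{x}_i$;
\item a \emph{link} from $\tpl{u}$ to the tuple $\tpl{x}_0$ of the first vertex of $R$, a link from the tuple $\tpl{y}_{2h+1}$ of each vertex of $R$ but the last to the tuple $\tpl{x}_0$ of the next, and a link from the last $\tpl{y}_{2h+1}$ to $\tpl{v}$.
\end{itemize}
This is allowed, since there are $(2h+1)s+1\le st$ pairs and no tuple occurs in two of them.

By~\eqref{eq:junctions} and the choice of $Q$, for each $a\in R$ both
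\[
\tpl{x}_0\;a\;P_1P_2P_3\cdots P_{2h}\;\tpl{y}_{2h+1}
\qquad\text{and}\qquad
\tpl{x}_0\;P_2P_4\cdots P_{2h}\;P_1P_3\cdots P_{2h-1}\;\tpl{y}_{2h+1}
\]
are tight paths. They have the same start and end tuples, and their vertex sets differ only in $a$. Let $\Pres$ be the tight path from $\tpl{u}$ to $\tpl{v}$ that consists of the links and, for each $a\in R$, the first of these two paths. Switching to the second path for each $a\in R'$ proves~\ref{res:absorb}.

For~\ref{res:fresh}, note that we only exposed subsets of $S$, and that the two applications of Lemma~\ref{lem:many} exposed no $r$-set meeting $R$. Each $r$-set exposed while building $Q$ contains $q\ge2$ consecutive vertices of $Q$. These are interior vertices of $\Pres$, and at most one of them is in $R$. Finally, each of the three stages a.a.s.\ succeeds in time $O(n^r)$.
\qed

\section{Conclusion}

We have shown that greedy extension and breadth-first search suffice to find a tight Hamilton cycle in $\Gr(n,p)$ for $p\ge\log^3n/n$. We did not try to optimise the failure probability. We bound it by $o(1)$, as the theorem requires, while the proof in~\cite{AKPP} gives $n^{-1}$ for large $C$.

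The proof also shows where the exponent $3$ comes from. One logarithm is the harmonic sum in the greedy stage, and the other two come from the size $\Theta(t^2)$ of an absorber. A smaller exponent would seem to require either a more economical covering procedure or smaller absorbers. As far as we know, the question of Dudek and Frieze~\cite{DF} is still open for $p$ of order $1/n$.

\end{document}
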